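\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\KK}{K_{1,2,2,2}}
\newcommand{\cB}{\mathcal B_7}
\newcommand{\cC}{\mathcal C_3}
\newcommand{\cD}{\mathcal D_2}
\newcommand{\cE}{\mathcal E_2}

\begin{document}

\title{The forbidden minor $\cC$ has no finite planar cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negami's conjecture asserts that the connected graphs with a finite planar cover are exactly those which embed in the projective plane. Since 2001, four of the connected forbidden minors for the projective plane have been undecided: $\KK$, $\cB$, $\cC$ and $\cD$. We prove an inequality for covers of $\KK$ of any fold number on any closed surface. It bounds the Euler characteristic by the number of lifts of a single vertex whose rotation has a prescribed type. We deduce that $\cC$, and hence $\cD$, has no finite planar cover. We also prove the conjecture for all plane covers in which all but at most five base vertices have the same rotation, up to reversal, at all their lifts. The cases of $\KK$ and $\cB$ remain open.
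\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs are finite, and they are simple unless stated otherwise. A \emph{cover} of a graph $K$ is a graph $G$ together with a surjection $\pi\colon V(G)\to V(K)$ which restricts, for every vertex $u$, to a bijection from the neighbours of $u$ to the neighbours of $\pi(u)$. We call $u$ a \emph{lift} of $\pi(u)$, and $\pi(u)$ the \emph{label} of $u$. When $K$ is connected, all its vertices have the same number of lifts, called the \emph{fold number}. A cover is \emph{planar} if $G$ is planar, and \emph{plane} if a drawing of $G$ in the sphere has been fixed.

Since the sphere doubly covers the projective plane, every projective-planar graph has a planar cover. S.~Negami proposed in 1988 that there are no other connected examples.

\begin{conjecture}[Negami \cite{N88}]\label{conj}
Every connected graph with a finite planar cover embeds in the projective plane.
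\end{conjecture}

It is enough to check the $32$ connected forbidden minors for the projective plane \cite{A81}. Work of Archdeacon, Fellows, Hlin\v{e}n\'y and Negami, surveyed in \cite{H10}, reduces the conjecture to the assertion that $\KK$ has no planar cover.

Name the vertices of $\KK$ by $0,\pm1,\pm2,\pm3$, so that the non-adjacent pairs are $\{i,-i\}$ for $i=1,2,3$. The triangles
\[
(1,2,-3),\qquad (1,-2,3),\qquad (-1,2,3),\qquad (-1,-2,-3)
\]
are pairwise edge-disjoint. A \emph{$\Delta Y$-transformation} deletes the edges of a triangle and joins its three vertices to a new vertex. Applying it to the first one, two, three or four of these triangles gives the forbidden minors $\cB$, $\cC$, $\cD$ and $\cE$, respectively; see Figure~\ref{fig:C3}. Hlin\v{e}n\'y \cite{H01} showed in 2001 that $\cE$ and a related graph $\mathcal C_4$ have no planar cover. This left four of the $32$ graphs undecided, namely $\KK$, $\cB$, $\cC$ and $\cD$.

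\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,
  v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=17pt,font=\small}]
\node[v] (w) at (0,3.4) {$1$};
\node[v] (x) at (-1,2) {$x$};
\node[v] (y) at (1,2) {$y$};
\node[v] (a) at (-3.6,0) {$2$};
\node[v] (b) at (-1.2,0) {$3$};
\node[v] (c) at (1.2,0) {$-3$};
\node[v] (d) at (3.6,0) {$-2$};
\node[v] (h) at (-1.2,-2.4) {$-1$};
\node[v] (z) at (1.2,-2.4) {$0$};
\draw[thick] (w)--(x) (w)--(y) (x)--(a) (x)--(c) (y)--(b) (y)--(d)
  (a)--(b) (c)--(d) (h)--(z);
\foreach \u in {a,b,c,d} {\draw[thick] (h)--(\u) (z)--(\u);}
\draw[thick] (z) .. controls (6.5,-2) and (6.5,3) .. (w);
\end{tikzpicture}
\caption{The graph $\cC$.}\label{fig:C3}
\end{figure}

Our aim is to find a restriction on covers of $\KK$ which holds for every fold number and is strong enough to decide further graphs. Suppose that a cover of $\KK$ is drawn on a surface, and let $u$ be a lift of a vertex $v\ne0$. Write the \emph{rotation} at $u$, that is, the cyclic order of the labels of its neighbours, as $(0,p,q,r,s)$. The \emph{halving} at $u$ is the partition
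\[
\bigl\{\{p,q\},\{r,s\}\bigr\}.
\]
It is unchanged when the rotation is reversed. The four non-zero neighbours of $v$ induce a $4$-cycle, and two of the three possible halvings are the perfect matchings of this cycle.

\begin{theorem}\label{th:ineq}
Let $G$ be a connected cover of $\KK$, cellularly embedded in a closed surface of Euler characteristic $\chi$. Let $v\neq0$ be a vertex of $\KK$, and let $P$ be either perfect matching of the $4$-cycle on the non-zero neighbours of $v$. Then at least $\chi$ lifts of $v$ have halving $P$.
\end{theorem}

In a plane cover, therefore, both matchings occur above each of the six non-zero vertices. Our main application is the following.

\begin{theorem}\label{th:C3}
The graph $\cC$ has no finite planar cover.
\end{theorem}

This implies the same statement for $\cD$ and $\cE$, and leaves two undecided forbidden minors.

\begin{corollary}\label{cor:two}
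If a connected graph has a finite planar cover and does not embed in the projective plane, then it has $\KK$ or $\cB$ as a minor.
\end{corollary}

Hlin\v{e}n\'y and Thomas \cite{HT} proved that Conjecture~\ref{conj} has at most sixteen possible counterexamples, up to planar expansions. Theorem~\ref{th:C3} removes every graph on their list that has a $\cC$ or $\cD$ minor.

The second application concerns arbitrary base graphs. Given a plane cover of $K$, call a vertex of $K$ \emph{steady} if all its lifts have the same rotation up to reversal. Vertices of degree at most $3$ are always steady.

\begin{theorem}\label{th:steady}
If a connected graph $K$ has a plane cover for which all but at most five vertices of $K$ are steady, then $K$ embeds in the projective plane.
\end{theorem}

Negami \cite{N24} obtained this conclusion for \emph{rotation compatible} covers, and Koizumi, Suzuki and Tamura \cite{KST} gave another proof. In such a cover every vertex is steady, and moreover the relative direction of the rotations at the two ends of an edge is the same for all lifts of that edge. Theorem~\ref{th:steady} drops the second hypothesis and weakens the first.

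We do not prove Conjecture~\ref{conj} itself: the graphs $\KK$ and $\cB$ are left open. For $\KK$, Annor, Nikolayevsky and Payne have excluded planar covers of fold number below $14$ \cite{ANP1}, and planar covers in which every lift of $0$ is the centre of a wheel \cite{ANP2}. As in \cite{H98} and \cite{ANP2}, we contract the lifts of a subgraph and apply Euler's formula. The additional ingredient is a count of sign changes. That idea comes from Cauchy's proof of the rigidity of convex polyhedra and from the nodal arguments of Cheng \cite{Ch} and Colin de Verdi\`ere \cite{CdV}, although we use none of their results.

Section~\ref{sec:prel} collects the known facts that we need. In Section~\ref{sec:stems} we contract the lifts of the path $(1,0,-1)$ and count the sign changes around each of them. Section~\ref{sec:faces} examines the faces on which the sign does not change. We prove Theorem~\ref{th:ineq} in Section~\ref{sec:ineq}, and Theorems~\ref{th:C3} and~\ref{th:steady} in Section~\ref{sec:appl}.

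\section{Preliminaries}\label{sec:prel}

The \emph{lift} of a subgraph of $K$ to a cover $G$ consists of the vertices and edges of $G$ that project into it. Each component of the lift of a tree is a copy of that tree. If $K$ is connected, then each component of $G$ is itself a cover of $K$.

An \emph{angle} of an embedded graph is the sector between two consecutive edges at a vertex. Every angle, and each of the two sides of every edge, belongs to exactly one face. The boundary walk of a face may repeat vertices and edges. If there is no vertex of degree $1$, it never returns immediately along the edge it has just used.

The next two lemmas are needed only in Section~\ref{sec:appl}. A \emph{$Y\Delta$-transformation} replaces a vertex of degree $3$ by a triangle on its neighbours.

\begin{lemma}[see \cite{H10}]\label{lem:closed}
The class of graphs with a planar cover is closed under minors and $Y\Delta$-transformations.
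\end{lemma}

In both cases the operation is performed at all lifts at once. For a $Y\Delta$-transformation, each new triangle is drawn close to the three deleted edges. Thus at each neighbour of a deleted vertex, one edge of the rotation is replaced by two consecutive edges.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:four} \emph{(See \cite{H01,H10,HT}.)} A connected graph which has a planar cover but no embedding in the projective plane has one of $\KK$, $\cB$, $\cC$, $\cD$ as a minor.
\item\label{it:K7} \emph{(Archdeacon \cite{A02}.)} The graph obtained from $K_7$ by deleting the edges of a $4$-cycle has no planar cover.
\end{enumerate}
\end{lemma}

\section{Stems and rows}\label{sec:stems}

In Sections~\ref{sec:stems}--\ref{sec:ineq}, let $G$ be an $n$-fold cover as in Theorem~\ref{th:ineq}. After applying an automorphism of $\KK$, we may assume that
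\[
v=1,\qquad P=\bigl\{\{2,3\},\{-2,-3\}\bigr\}.
\]

Call the vertices of $G$ labelled $\pm2$ or $\pm3$ \emph{equatorial}, and give each of them the sign of its label. An edge between equatorial vertices is \emph{pure} if its ends have the same sign, and \emph{mixed} otherwise. For $i\in\{1,0,-1\}$, an \emph{$i$-leg} is an edge joining a vertex labelled $i$ to an equatorial vertex. The sign of a leg is the sign of its equatorial end. The five edges at an equatorial vertex are therefore a pure edge, a mixed edge, a $1$-leg, a $0$-leg and a $(-1)$-leg.

A \emph{stem} is a component of the lift of the path $(1,0,-1)$. There are $n$ stems. Each has twelve legs: two positive and two negative $i$-legs for each $i$.

Contract every stem to a point in the surface, keeping all parallel edges. From now on, faces and angles refer to the resulting multigraph. Contraction does not change the number of faces. Since $G$ has $7n$ vertices and $18n$ edges, this number is
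\begin{equation}\label{eq:euler}
11n+\chi .
\end{equation}
For some $j\in\{0,\dots,4\}$, the legs of a given stem appear in the cyclic order
\begin{equation}\label{eq:order}
\text{four $1$-legs},\quad \text{$j$ $0$-legs},\quad \text{four $(-1)$-legs},\quad \text{$4-j$ $0$-legs}.
\end{equation}
Here the $1$-legs come in the order in which they follow the edge to $0$ at the vertex labelled $1$.

The twelve angles at a stem are called its \emph{gaps}. A gap is \emph{pure} if its two legs have the same sign, and \emph{mixed} otherwise.

A \emph{row} is a sequence $\ell_1,\ell_2,\ell_3,\ell_4$ of consecutive legs of a stem, read in either direction, such that all four have the same sign, $\ell_1,\ell_2$ are $0$-legs, and $\ell_3,\ell_4$ are $(-1)$-legs. The \emph{gaps of the row} are the three pure gaps $g_1,g_2,g_3$, where $g_i$ lies between $\ell_i$ and $\ell_{i+1}$. A stem has at most one row of each sign, so different rows have no gap in common.

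\begin{lemma}\label{lem:stem}
Suppose a stem has $m$ mixed gaps and $r$ rows. Then $m+2r\ge4$. If the halving at its vertex labelled $1$ is not $P$, then $m+2r\ge6$.
\end{lemma}

\begin{proof}
Let $m_1$ be the number of mixed gaps among the three gaps between the $1$-legs. Then $m_1\ge1$. Equality holds exactly when the signs of these legs read $++--$ or $--++$, that is, when the halving is $P$.

By \eqref{eq:order}, the other eight legs are consecutive. Let $m_2$ be the number of mixed gaps among the seven gaps between them. Both signs occur, so $m_2\ge1$.

Suppose that $m_2\le2$. The eight legs then form at most three intervals of constant sign, so for one of the signs all four legs form a single interval. This interval contains two $0$-legs and two $(-1)$-legs. The four $(-1)$-legs are consecutive and two of them lie outside the interval, so the other two lie together at one end of it. Hence the interval is a row.

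It follows that $m_2+2r\ge3$ in every case, and so $m+2r\ge m_1+3$. Finally, $m$ is even, because it counts the sign changes in a cyclic sequence. Both assertions follow.
\end{proof}

\section{Secure and exposed faces}\label{sec:faces}

The boundary walk of a face moves from one equatorial vertex to the next either along a pure or mixed edge, or through a gap. The sign changes exactly at the mixed edges and the mixed gaps. So every boundary walk makes an even number of passages through mixed edges and mixed gaps in total.

Call a face \emph{secure} if its boundary walk uses a mixed edge, a mixed gap or a $1$-leg, and \emph{exposed} otherwise. The pure edges form a matching, so no boundary walk uses two of them in succession. In particular, every exposed face contains a gap.

A leg is \emph{buried} if both of its sides belong to exposed faces. Such a leg is a $0$-leg or a $(-1)$-leg.

\begin{lemma}\label{lem:leg}
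Let $\ell$ and $\ell'$ be the $0$-leg and the $(-1)$-leg, in some order, at an equatorial vertex $u$. If $\ell$ is buried, then the two edges next to $\ell$ at $u$ are the pure edge and $\ell'$, and $\ell'$ is not buried.
\end{lemma}

\begin{proof}
Each of the two edges next to $\ell$ at $u$ lies on an exposed face. So neither of them is the mixed edge or the $1$-leg, which gives the first assertion. As $u$ has degree $5$, the other edge next to $\ell'$ is the mixed edge or the $1$-leg. The face on that side of $\ell'$ is secure.
\end{proof}

Call a row $\ell_1,\ell_2,\ell_3,\ell_4$ \emph{buried} if $\ell_2$ and $\ell_3$ are buried. Equivalently, all of $g_1,g_2,g_3$ lie in exposed faces. A gap is \emph{solitary} if it is the only gap in its face.

\begin{lemma}\label{lem:row}
Suppose a buried row has at least two solitary gaps. Then the boundary walk of the face containing $g_2$ continues beyond $\ell_2$ along a $(-1)$-leg, and beyond $\ell_3$ along a $0$-leg. Neither of these two further legs is buried.
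\end{lemma}

\begin{proof}
Let $u_i$ be the equatorial end of $\ell_i$. An equatorial vertex has only one leg of each kind, so $u_1\ne u_2$ and $u_3\ne u_4$. Lemma~\ref{lem:leg} gives $u_2\ne u_3$. Hence, if $g_i$ is solitary, its face is bounded by $\ell_i$, $\ell_{i+1}$ and a single pure edge $u_iu_{i+1}$.

By Lemma~\ref{lem:leg}, the pure edge at $u_2$ is next to $\ell_2$ on one side only. So $g_1$ and $g_2$ are not both solitary. For the same reason $g_2$ and $g_3$ are not both solitary. The two solitary gaps must therefore be $g_1$ and $g_3$.

Thus the pure edge at $u_2$ is next to $\ell_2$ on the side of $g_1$. By Lemma~\ref{lem:leg}, the edge next to $\ell_2$ on the side of $g_2$ is the $(-1)$-leg at $u_2$, and it is not buried. The same argument applies at $u_3$.
\end{proof}

\section{Proof of Theorem~\ref{th:ineq}}\label{sec:ineq}

We bound the number of faces by distributing weights. Give weight $1$ to each side of each mixed edge, weight $1$ to each mixed gap, and weight $2$ to each pure gap. Then reduce the total weight of every row by $2$, as follows.
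\begin{enumerate}[label=(\Alph*),ref=\Alph*]
\item\label{r:a} If the row is not buried, choose one of its gaps that lies in a secure face, and lower its weight to $0$.
\item\label{r:b} If the row is buried and has at most one solitary gap, choose two of its gaps that are not solitary, and lower the weight of each to $1$.
\item\label{r:c} If the row is buried and has at least two solitary gaps, lower the weight of its middle gap $g_2$ to $0$. Call this gap \emph{critical}.
\end{enumerate}
The rules do not conflict, since different rows share no gap. The \emph{weight of a face} is the sum of the weights of the gaps and edge sides that belong to it.

\begin{lemma}\label{lem:face}
Every face has weight at least $2$.
\end{lemma}

\begin{proof}
First let $F$ be a secure face. If its boundary walk passes through a mixed edge or a mixed gap, then it makes at least two such passages, and each contributes $1$. Otherwise $F$ contains a pure gap bounded by a $1$-leg. This gap belongs to no row, so it has weight $2$.

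Now let $F$ be exposed. Rule \eqref{r:a} affects no gap of $F$, so every non-critical gap of $F$ has weight at least $1$. Suppose that $F$ has no critical gap. If $F$ has two or more gaps, we are done. If it has only one, then that gap is solitary, so rule \eqref{r:b} does not affect it and its weight is $2$.

Finally, suppose that $F$ has a critical gap. By Lemma~\ref{lem:row}, the boundary walk of $F$ continues from the two legs of this gap along a $(-1)$-leg $e$ and a $0$-leg $e'$, neither of which is buried. Let $h$ and $h'$ be the gaps of $F$ reached along $e$ and $e'$. Both legs of a critical gap are buried, so neither $h$ nor $h'$ is critical. If $h\ne h'$, they contribute at least $2$ together.

If $h=h'$, then this gap lies between $e$ and $e'$. If it belongs to a row, then it is the middle gap of that row, because $e$ and $e'$ are of different kinds. That row is not buried, because $e$ is not. So rules \eqref{r:b} and \eqref{r:c} do not affect $h$, and its weight is $2$.
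\end{proof}

Let $\beta$ be the number of vertices labelled $1$ whose halving is $P$. The gaps of a stem with $m$ mixed gaps and $r$ rows have total weight $24-m-2r$. By Lemma~\ref{lem:stem}, this is at most $20$ for the $\beta$ stems with halving $P$, and at most $18$ for all other stems. There are $2n$ mixed edges, and their sides have total weight $4n$. Hence \eqref{eq:euler} and Lemma~\ref{lem:face} give
\[
2(11n+\chi)\le 18n+2\beta+4n .
\]
That is, $\chi\le\beta$, which proves Theorem~\ref{th:ineq}. \qed

\begin{remark}
Equality can hold. The graph $\KK$ is a subgraph of $K_7$, so it embeds in the torus. In this $1$-fold cover, at least one of the two matchings does not occur at $v$, and for that matching $\beta=\chi=0$. To obtain Conjecture~\ref{conj} by this method, one would have to compensate for the stems of weight $20$. We have not been able to do so.
\end{remark}

\section{Proofs of Theorems~\ref{th:C3} and~\ref{th:steady}}\label{sec:appl}

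\begin{proof}[Proof of Theorem~\ref{th:C3}]
Suppose that $\cC$ has a plane cover, which we may take to be connected. In the notation of Figure~\ref{fig:C3}, every vertex labelled $1$ has exactly three neighbours, labelled $0$, $x$ and $y$. Apply $Y\Delta$-transformations at all lifts of $x$ and $y$. The result is a connected plane cover of $\KK$.

At each vertex labelled $1$, the edge to $x$ has become two consecutive edges to $2$ and $-3$, and the edge to $y$ has become two consecutive edges to $-2$ and $3$. So the halving at every such vertex is $\{\{2,-3\},\{-2,3\}\}$. But by Theorem~\ref{th:ineq} with $\chi=2$, at least two of these vertices have halving $\{\{2,3\},\{-2,-3\}\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
A $Y\Delta$-transformation turns $\cD$ into $\cC$. By Theorem~\ref{th:C3} and Lemma~\ref{lem:closed}, a graph with a planar cover has neither of them as a minor. Now apply Lemma~\ref{lem:known}\eqref{it:four}.
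\end{proof}

When an edge between two steady vertices is contracted, the new vertex need not be steady. The following lemma lets us control the rotations that arise in this way.

\begin{lemma}\label{lem:consec}
Let $G$ be a plane cover of $\KK$, and let $v\ne0$. Suppose that the labels $p$ and $q$ are consecutive in the rotation at every lift of $v$. Then $p$ and $q$ are non-zero and adjacent in $\KK$.
\end{lemma}

\begin{proof}
Suppose that $q=-p$. For each lift $u$ of $v$, join its neighbours labelled $p$ and $q$ by an edge drawn alongside the path through $u$. This gives a plane cover of $K_7$ minus two disjoint edges. That graph contains $K_7$ minus the edges of a $4$-cycle, which contradicts Lemmas~\ref{lem:closed} and~\ref{lem:known}\eqref{it:K7}.

Suppose that $p=0$. Split each lift of $v$ into two adjacent vertices, one of which takes the edges to $0$ and $q$ while the other takes the remaining edges. Then delete all lifts of the edge between $0$ and $q$. This gives a plane cover of the graph $K'$ obtained from $\KK$ by a $\Delta Y$-transformation at the triangle $(0,v,q)$.

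The graph $K'$ is not projective-planar, for otherwise a $Y\Delta$-transformation would embed $\KK$ in the projective plane. So $K'$ has $\KK$ or $\cB$ as a minor, by Corollary~\ref{cor:two}. All three graphs are connected and have $18$ edges, so $K'$ is isomorphic to that minor. However, $K'$ has maximum degree $5$, whereas $\KK$ and $\cB$ each have a vertex of degree $6$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:steady}]
Suppose that $K$ is not projective-planar. By Corollary~\ref{cor:two}, it has a minor $M\in\{\KK,\cB\}$. Deleting vertices and edges of $K$, together with their lifts, keeps the remaining steady vertices steady. So we may assume that $K$ consists of disjoint trees $T_u$, for $u\in V(M)$, and one edge between $T_u$ and $T_{u'}$ for each edge $uu'$ of $M$. At most five vertices are not steady, so for some $v\in\{\pm1,\pm2,\pm3\}$ every vertex of $T_v$ is steady.

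In the cover, contract every component of the lift of each tree. If $M=\cB$, also apply $Y\Delta$-transformations at all lifts of its vertex of degree $3$. We obtain a plane cover $G_1$ of $\KK$.

To describe the rotations at the lifts of $v$ in $G_1$, form a tree $S$ from $T_v$ and the edges leaving it. If one of these edges leads to the vertex of degree $3$ of $\cB$, attach two new leaves at its far end. Five leaves of $S$ now correspond to the five neighbours of $v$ in $\KK$. Replace $S$ by the smallest subtree containing these five leaves, and suppress its vertices of degree $2$.

The rotation at any lift of $v$ in $G_1$ is the cyclic order of the leaves in some plane drawing of $S$. Every vertex of $S$ of degree at least $4$ belongs to $T_v$, so it has the same rotation, up to reversal, in all these drawings. Two leaves attached to a common vertex of degree $3$ are consecutive in every drawing, so by Lemma~\ref{lem:consec} their labels are non-zero and adjacent. There are three possible shapes for $S$.

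\begin{enumerate}[label=(\roman*)]
\item $S$ is a star. Then all lifts of $v$ have the same halving.

\item $S$ has three vertices of degree $3$. Two of them carry two leaves each, and the remaining leaf must be $0$. These two pairs of leaves form the halving at every lift of $v$.

\item $S$ has a vertex of degree $3$, with leaves $p$ and $q$, and a vertex of degree $4$. Let $*$ denote the edge between them. Up to reversal and the naming of the other two non-zero leaves $r$ and $s$, the rotation at the vertex of degree $4$ is $(0,*,r,s)$ or $(0,r,*,s)$. Since $p$ and $q$ are adjacent, $\{\{p,q\},\{r,s\}\}$ is one of the two perfect matchings. In the first case it is the halving at every lift of $v$, and in the second case at none.
\end{enumerate}

In each case one of the two perfect matchings is the halving at no lift of $v$. This contradicts Theorem~\ref{th:ineq}, applied to a component of $G_1$ in the sphere.
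\end{proof}

\begin{thebibliography}{99}

\bibitem{ANP1} D.~Y.~B. Annor, Y. Nikolayevsky and M.~S. Payne, \emph{$K_{1,2,2,2}$ has no $n$-fold planar cover graph for $n<14$}, Graphs Combin. \textbf{41} (2025), Paper No.~126.

\bibitem{ANP2} D.~Y.~B. Annor, Y. Nikolayevsky and M.~S. Payne, \emph{Three theorems on Negami's planar cover conjecture}, Discrete Math. Theor. Comput. Sci. \textbf{28}:3 (2026), Paper No.~14.

\bibitem{A81} D. Archdeacon, \emph{A Kuratowski theorem for the projective plane}, J. Graph Theory \textbf{5} (1981), 243--246.

\bibitem{A02} D. Archdeacon, \emph{Two graphs without planar covers}, J. Graph Theory \textbf{41} (2002), 318--326.

\bibitem{Ch} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur un nouvel invariant des graphes et un crit\`ere de planarit\'e}, J. Combin. Theory Ser. B \textbf{50} (1990), 11--21.

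\bibitem{H98} P. Hlin\v{e}n\'y, \emph{$K_{4,4}-e$ has no finite planar cover}, J. Graph Theory \textbf{27} (1998), 51--60.

\bibitem{H01} P. Hlin\v{e}n\'y, \emph{Another two graphs with no planar covers}, J. Graph Theory \textbf{37} (2001), 227--242.

\bibitem{H10} P. Hlin\v{e}n\'y, \emph{20 years of Negami's planar cover conjecture}, Graphs Combin. \textbf{26} (2010), 525--536.

\bibitem{HT} P. Hlin\v{e}n\'y and R. Thomas, \emph{On possible counterexamples to Negami's planar cover conjecture}, J. Graph Theory \textbf{46} (2004), 183--206.

\bibitem{KST} S. Koizumi, Y. Suzuki and K. Tamura, \emph{Another proof of the result on rotation compatible planar covers}, arXiv:2606.27703 (2026).

\bibitem{N88} S. Negami, \emph{The spherical genus and virtually planar graphs}, Discrete Math. \textbf{70} (1988), 159--168.

\bibitem{N24} S. Negami, \emph{Another approach to Planar Cover Conjecture focusing on rotation systems}, J. Math. Soc. Japan \textbf{76} (2024).

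\end{thebibliography}

\end{document}
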